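# Stable drift of an ac-driven kink at the plasma resonances of a damped ring

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations have shown that a fluxon in a uniform annular Josephson junction can drift under a uniform single-frequency drive, but the existing explanation is heuristic. We prove that the governing sine-Gordon equation has exact, exponentially stable drifting solutions when the damping $\alpha$ is small. They exist near every plasma resonance of the ring, for all lengths outside a discrete set. The drive excites two counter-propagating waves, their intensities become unequal, and the fluxon recoils. The leading-order threshold, velocity and type of the transition are found explicitly. The lowest threshold amplitude vanishes as $\alpha^{3/2}$, whereas the earlier estimate stays finite. Stable drift is also proved at half of each resonant frequency, with a threshold proportional to $\alpha^{3/4}$. This includes drives below the plasma frequency.

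## I. Introduction

A damped kink, treated as a particle, only oscillates under a force of zero mean [1]. Directed motion is usually obtained by modulating the medium in space [2], or by a two-frequency drive that selects a direction [3–5].

Goldobin, Malomed and Ustinov [6] found a third possibility numerically. A fluxon in a uniform ring of length $L$, driven at a single frequency $\omega$, drifts in either direction once the drive amplitude $\gamma$ is large enough. They attributed this to radiation that returns to the fluxon, and proposed the threshold

$$
\gamma_{\rm thr}^2=-\frac{32k^3e^{\alpha L/2k}}{\pi^2L\sin kL},\qquad k=\sqrt{\omega^2-1}. \tag{1}
$$

Their argument follows the radiation for one round trip. It does not determine the velocity or the stability of the drift, or whether the onset is continuous. It does not cover the drift seen at $\omega<1$, for which they suggested second-harmonic radiation as the cause. We know of no later proof of the effect on a ring.

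This work gives such a proof for weak damping, where the radiation makes many round trips and forms cavity modes. We reduce the problem to two coupled Kerr oscillators with explicit coefficients. We then show that their stationary states correspond to exact solutions of the field equation with the same stability.

Oscillator equations of this type are well known in optics. Kaplan and Meystre [7] found their symmetry breaking, and their stationary states and stability are analyzed in Refs. [8,9]. We claim no novelty for that analysis, which is repeated in Sec. III D in the form needed here. The new results are the reduction with its closed-form coefficients, and the existence and stability theorem for the field equation.

Section II states the results and Sec. III proves them. Section IV compares them with the numbers published in Ref. [6], and Sec. V concludes.

## II. Main results

### A. The model and its plasma modes

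The junction is described by

$$
\phi_{tt}+\alpha\phi_t-\phi_{xx}+\sin\phi=\gamma\sin\omega t,\qquad \phi(x+L,t)=\phi(x,t)+2\pi. \tag{2}
$$

The undriven static fluxon is $K(x)=\pi+2\,{\rm am}(x/\kappa,\kappa)$, where $L=2\kappa\mathbf K(\kappa)$ and $\mathbf K$ is the complete elliptic integral. Let $\langle\cdot\rangle$ denote the average over the ring, and put

$$
V=\cos K=2\,{\rm sn}^2(x/\kappa)-1,\qquad c=2/\kappa^2-1,\qquad h=\langle V\rangle .
$$

Then

$$
K''=\sin K,\qquad K'^2=2(c-V),\qquad V''=3V^2-2cV-1. \tag{3}
$$

Small oscillations are governed by the one-gap Lamé operator $H=-\partial_x^2+V$, whose spectrum is classical [10,11]. On the ring it consists of the simple eigenvalue $0$, with eigenfunction $K'$, and double eigenvalues $\omega_n^2>1$, $n=1,2,\dots$. The eigenspace $\mathcal M$ of $\omega_n^2$ is spanned by the running waves $\Psi$ and $\bar\Psi$, where

$$
\Psi=\sqrt{C+V}\,\exp\Big(iW\!\int_0^x\frac{dx}{C+V}\Big),\quad C=2\omega_n^2-c>1,\quad W=\omega_n\sqrt{C^2-1}. \tag{4}
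$$

The frequency $\omega_n$ is fixed by requiring the phase in Eq. (4) to gain $2\pi n$ around the ring. For $L\to\infty$ one has $V\simeq1-2\,{\rm sech}^2x$, and this condition becomes

$$
kL+2\arctan(1/k)=2\pi n,\qquad \omega_n^2=1+k^2. \tag{5}
$$

We consider resonances of order $\nu=1$ and $\nu=2$, that is, $\omega$ close to $\Omega=\omega_n/\nu$. Define

$$
B=4W^2+(1+hC)(c-h),\qquad r=\frac{4(1-h^2)\omega_n^2-(1+hC)(c-h)}{B}. \tag{6}
$$

Both constants are shown below to be positive. The coupling to the drive is measured by

$$
\chi_1=\frac{\pi}{\sqrt2\,\sinh(\vartheta/2)},\qquad \chi_2=\frac18\Big|\int_0^LK''Y^2\Psi\,dx\Big|, \tag{7}
$$

where $Y=(H-\omega_n^2/4)^{-1}1$ and

$$
\vartheta=\int_1^c\frac{2W\,dV}{(C+V)\sqrt{2(V^2-1)(c-V)}} .
$$

For given $n$ and $\nu$, call $L$ *admissible* if $\chi_\nu\neq0$ and, for all positive integers $j,m\ne n$ and all integers $l$ in the stated ranges,

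$$
\omega_m\neq l\Omega\quad(1\le l<9\nu),\qquad \omega_j+\omega_m\neq l\Omega\quad(1\le l\le2\nu). \tag{8}
$$

### B. The ac-driven drift

Introduce a detuning $\delta$ and a scaled drive $f>0$ by

$$
\nu\omega=\omega_n+\frac{\alpha\delta}{2},\qquad \gamma^\nu=g\,f\Big(\frac\alpha2\Big)^{3/2},\qquad g=\frac{4L}{\chi_\nu}\sqrt{\frac{\omega_n(c-h)(C+h)^3}{B}}. \tag{9}
$$

The scaled amplitudes $b_\pm$ of the two running waves will be shown to obey

$$
\frac{db_\pm}{d\tau}=\big[-1+i(\delta+r\Sigma\mp\Delta)\big]b_\pm+f, \tag{10}
$$

where $\tau=\alpha t/2$, $\Sigma=|b_+|^2+|b_-|^2$ and $\Delta=|b_+|^2-|b_-|^2$.

**Theorem.** *Fix $n\ge1$ and $\nu\in\{1,2\}$. All $L>0$ outside a discrete subset of $(0,\infty)$ are admissible. Fix an admissible $L$, the parameters $\delta$ and $f$, and a stationary point of Eq. (10) with no zero eigenvalue.*

*For all sufficiently small $\alpha>0$, Eq. (2) with the drive (9) has a smooth solution $\phi=\phi_*(x-ut,t)$, where $\phi_*$ has period $2\pi/\omega$ in its second argument, and*

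$$
u=-\frac{2W(C+h)}{B}\,\alpha\Delta+O(\alpha^{3/2}). \tag{11}
$$

*If $b_+=b_-$, then $u=0$ exactly.*

*If all eigenvalues of the stationary point have negative real parts, the solution is stable: every solution that starts close enough to it in $H^1\times L^2$ converges exponentially to one of its translates. If some eigenvalue has a positive real part, the solution is linearly unstable.*

**Corollary.** *The stationary states of Eq. (10), and through the Theorem the corresponding solutions of Eq. (2), have the following properties.*

*(a) For every $f>1$, at the detuning $\delta=(1-r)f^2$, there is a stable pair of drifting states with*

$$
u=\pm\frac{2W(C+h)}{B}\,\alpha\sqrt{f^4-1}+O(\alpha^{3/2}).
$$

*(b) Let $r<2$, or $\delta<-\sqrt{r(r-2)}$. The resting fluxon becomes unstable to drift at*

$$
f_{\rm thr}^2=\frac{(1+s_0^2)^2}{4s_0},\qquad s_0=\frac{r}{\sqrt{\delta^2+r(2-r)}-\delta}. \tag{12}
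$$

*The lowest threshold is $f^2=4/\sqrt{27}$, reached at $\delta=(1-2r)/\sqrt3$. Below it Eq. (10) has no drifting stationary state for any $\delta$.*

*(c) The transition is a subcritical pitchfork if*

$$
r<\tfrac45\quad\text{and}\quad s_0^2>\frac{2-r+2\sqrt{1-r^2}}{4-5r}. \tag{13}
$$

*Apart from the borderline value of $s_0$, it is supercritical in all other cases, and the emerging drifting states are stable.*

Thus stable drift occurs at $\gamma=O(\alpha^{3/2})$ for $\nu=1$. Equation (1) gives $\gamma_{\rm thr}^2\ge32k^3/(\pi^2L)$ for every $\alpha$, so it fails near the resonances.

## III. Analytical consideration

### A. Nonlinear interaction of the two waves

We first evaluate some integrals by residues. The function $V$ has periods $L$ and $iL'$, with $L'=2\kappa\mathbf K(\sqrt{1-\kappa^2})$. It has one double pole per cell, at $x_0=iL'/2$. The functions $\Psi$ and $\bar\Psi$ continue meromorphically, with simple poles at these points [11].

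The logarithmic derivative $\Psi'/\Psi=(V'/2+iW)/(C+V)$ is doubly periodic. We integrate it along ${\rm Re}\,x=L/2$, where $V$ is real and runs from $1$ to $c$ and back. This gives

$$
\Psi(x+iL')=e^{-\vartheta}\Psi(x),\qquad \bar\Psi(x+iL')=e^{\vartheta}\bar\Psi(x).
$$

Let $F$ be a polynomial in $V$ times $\Psi^a\bar\Psi^b$. Integration around one cell yields

$$
\big(1-e^{-(a-b)\vartheta}\big)\int_0^LF\,dx=2\pi i\,{\rm Res}_{x_0}F. \tag{14}
$$

With $z=x-x_0$, Eq. (3) gives the even expansion $V=2/z^2+c/3+O(z^2)$. The equation $H\Phi=\omega_n^2\Phi$ therefore has an odd and an even local solution,

$$
\Phi_o=z^{-1}(1+dz^2/2+\dots),\qquad \Phi_e=z^2(1-dz^2/10+\dots),\qquad d=\omega_n^2-c/3 .
$$

A product of two solutions has no residue. A product of four solutions, multiplied by $5V-7C-4c$, can acquire a residue only from $\Phi_o^3\Phi_e$. That residue is $14d+5c/3-7C-4c$, which vanishes. Hence

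$$
\langle\Psi^2\rangle=\langle(5V-7C-4c)\Psi^4\rangle=\langle(5V-7C-4c)\Psi^3\bar\Psi\rangle=0. \tag{15}
$$

Now take $\Phi=A_+\Psi+A_-\bar\Psi$ and define

$$
\rho=|\Phi|^2,\qquad D=K'\Phi'-K''\Phi,\qquad R={\rm Re}(\bar\Phi D)=K'\rho'/2-K''\rho .
$$

One has $D'=-\omega_n^2K'\Phi$. Differentiation shows that

$$
w={\rm Im}(\bar\Phi\Phi'),\qquad N=|\Phi'|^2+\frac{C-V}{2}\rho-\frac{|D|^2}{4\omega_n^2}
$$

are constant. It also gives

$$
\eta\equiv|\Phi'|^2+(\omega_n^2-V)\rho=N+\frac{|D|^2}{4\omega_n^2}+\frac{K'^2\rho}{4},\qquad \eta'=K'K''\rho, \tag{16}
$$

$$
(H-4\omega_n^2)(\Phi D)=4\omega_n^2K''\Phi^2. \tag{17}
$$

Applying Eq. (17) to the real and imaginary parts of $\Phi$ gives $(H-4\omega_n^2)R=4\omega_n^2K''\rho$. Also $H(K'Z)=-(K'^2Z')'/K'$ for any function $Z$. So the equations for the second-order fields,

$$
(H-4\omega_n^2)v_2=K''\Phi^2/2,\qquad Hv_0=K''\rho,
$$

have the periodic solutions

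$$
v_2=\frac{\Phi D}{8\omega_n^2},\qquad v_0=-\frac{R}{4\omega_n^2}+K'Z,\qquad Z'=-\frac\rho2+\frac{\langle\rho\rangle}{2\langle K'^{-2}\rangle K'^2}. \tag{18}
$$

The interaction energy of the waves is

$$
Q=-\int_0^L\Big(\tfrac14V\rho^2+\tfrac12K''\rho\,v_0+\tfrac12K''\bar\Phi^2v_2\Big)dx .
$$

**Lemma 1.** *With $\Sigma_A=|A_+|^2+|A_-|^2$ and $\Delta_A=|A_+|^2-|A_-|^2$,*

$$
\frac QL=\frac{\omega_n^2(1+hC)}{4}\big(\Sigma_A^2+\Delta_A^2\big)-\frac{(1-h^2)\omega_n^4}{c-h}\Sigma_A^2. \tag{19}
$$

*Proof.* Insert Eq. (18) and integrate $K''\rho K'Z=\eta'Z$ by parts. Since $(\Phi/K')'=D/K'^2$, we have $\langle|D|^2/K'^2\rangle=\omega_n^2\langle\rho\rangle$. With Eq. (16) this gives

$$
\frac QL=\frac{\langle\rho\rangle^2}{8\langle K'^{-2}\rangle}-\frac14\Big\langle\Big(V+\frac{K'^2}{4}\Big)\rho^2+\frac{\rho|D|^2-K''\rho R}{4\omega_n^2}\Big\rangle .
$$

The identities $\langle(\rho\rho')'\rangle=0$ and $\langle(K'\rho R)'\rangle=0$ read

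$$
3\langle\rho|\Phi'|^2\rangle=\langle(\omega_n^2-V)\rho^2\rangle+2w^2,
$$

$$
4\langle K''\rho R\rangle=\langle\omega_n^2K'^2\rho^2-3\rho|D|^2+2w^2K'^2\rangle .
$$

Use the second identity to eliminate $R$, the definition of $N$ to eliminate $|D|^2$, and the first identity to eliminate $|\Phi'|^2$. The result is

$$
\frac QL=\frac{\langle(5V-7C-4c)\rho^2\rangle}{24}+\frac{7N\langle\rho\rangle}{16}+w^2\Big(\frac{c-h}{16\omega_n^2}-\frac7{24}\Big)+\frac{\langle\rho\rangle^2}{8\langle K'^{-2}\rangle}. \tag{20}
$$

Here $w=W\Delta_A$, and $\langle\rho\rangle=(C+h)\Sigma_A$ by Eq. (15). The coefficient of $A_+\bar A_-$ in $N$ is a constant that is multiplied by $e^{-2\vartheta}$ under $x\to x+iL'$, so it is zero. Evaluation at $x=0$ then gives $N=(C^2-1)\Sigma_A$.

By Eq. (15), $\rho^2$ may be replaced in Eq. (20) by $\frac12(3\Sigma_A^2-\Delta_A^2)(C+V)^2$. Averaging the derivatives of $V'$, $VV'$ and $K''/K'$ gives

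$$
3\langle V^2\rangle=2ch+1,\quad 5\langle V^3\rangle=4c\langle V^2\rangle+3h-2c,\quad \langle K'^{-2}\rangle=\frac{c-h}{2(c^2-1)}. \tag{21}
$$

Consequently

$$
\mathcal G\equiv\langle(5V-7C-4c)(C+V)^2\rangle=-7C^3-(4c+9h)C^2+(1-6ch)C+3h-2c .
$$

The coefficient of $\Delta_A^2$ in Eq. (20) is

$$
-\frac{\mathcal G+(C^2-1)(7C+4c+3h)}{48}=\frac{(C+c)(1+hC)}{8}.
$$

The coefficient of $\Sigma_A^2$ is

$$
\frac{\mathcal G+7(C^2-1)(C+h)}{16}+\frac{(c^2-1)(C+h)^2}{4(c-h)}=\frac{(C+c)(1+hC)}8-\frac{(1-h^2)(C+c)^2}{4(c-h)} .
$$

Since $C+c=2\omega_n^2$, Eq. (19) follows. ∎

We have $0<h<1$, because $K'$ is smaller where $\cos K$ is larger. Equation (21) and $\langle V^2\rangle<1$ give $ch<1$. The numerator of $r$ equals

$$
C(2-h^2-ch)+c(1-h^2)+h(1-ch).
$$

Hence $B>0$ and $r>0$.

### B. Coupling to the drive and admissible lengths

Let $a_0$ be the residue of $\Psi$ at $x_0$. The residue of $\bar\Psi$ there is $\bar a_0e^{\vartheta}$, and $\Psi\bar\Psi=C+V$ gives $|a_0|^2e^\vartheta=2$. Equation (14) then yields

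$$
\tfrac12\Big|\int_0^L\Psi\,dx\Big|=\chi_1>0 .
$$

**Lemma 2.** *The inadmissible lengths form a discrete subset of $(0,\infty)$.*

*Proof.* Each $\omega_m$ is analytic in $L$. Since $|V|\le1$, we have $|\omega_m^2-(2\pi m/L)^2|\le1$. So only finitely many of the conditions (8) can fail on a compact range of $L$, and it suffices to show that none fails identically.

As $L\to\infty$, Eq. (5) gives $\omega_m-1\sim(2m-1)^2\pi^2/2L^2$. This excludes all identities except $\omega_j+\omega_m\equiv2\omega_n$. That identity would require $(2j-1)^2+(2m-1)^2=2(2n-1)^2$. The limit $L\to0$ would also require $j+m=2n$. Together these force $j=m=n$.

The integral in $\chi_2$ is meromorphic in $L$, so it remains to show that its limit as $L\to\infty$ is nonzero. In this limit $\Omega^2\to1/4$ stays away from the spectrum of $H$, and $Y-(1-\Omega^2)^{-1}$ is bounded in $H^1$. Hence $Y$ converges, boundedly and locally uniformly, to the bounded solution of $(H-\frac14)Y=1$ on the line. In the same sense $\Psi\to i\sqrt2\tanh x$, while $K''$ decays exponentially, uniformly in $L$.

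On the line, $K'=2\,{\rm sech}\,x$ and $H\tanh x=\tanh x$. The calculation that gave Eq. (17) now gives

$$
(H-1)\big[Y(K'Y'-K''Y)\big]=K''Y^2+3K'Y' .
$$

Therefore $\int K''Y^2\tanh x\,dx=-6\int Y({\rm sech}\,x)''dx$.

Use the Darboux factorization $H=(-\partial_x+\tanh x)(\partial_x+\tanh x)$. The function $G=Y'+Y\tanh x$ solves $(-\partial_x^2+\frac34)G=\tanh x$, so it is odd and positive for $x>0$. Substituting $Y=4(-G'+G\tanh x-1)$, we obtain

$$
\int K''Y^2\tanh x\,dx=-96\int G\,{\rm sech}^3x\,\tanh x\,dx<0. \qquad∎
$$

### C. Equations for the amplitudes

We use the Bogoliubov–Mitropolsky expansion [12]. Put $\alpha=2\varepsilon^2$, $\theta=\omega t$ and $y=x-\xi(t)$, and seek

$$
\phi=K(y)+\varepsilon\big[\Phi(y)e^{-i\nu\theta}+{\rm c.c.}\big]+\dots,\qquad \dot\xi=\varepsilon^2U,\quad \dot A_\pm=\varepsilon^2F_\pm,\quad \dot U=\varepsilon^2F_0. \tag{22}
$$

Assign weights as follows:

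- weight 1 to $\varepsilon A_\pm e^{-i\nu\theta}$ and their conjugates;
- weight 2 to $\varepsilon^2$ and $\varepsilon^2U$;
- weight $3/\nu$ to $\gamma e^{\pm i\theta}$.

A monomial of weight $\mathsf w$ is $O(\varepsilon^{\mathsf w})$, and its harmonic $e^{il\theta}$ has $|l|\le\nu\mathsf w$. We construct $\phi-K$, $\varepsilon^3F_\pm e^{-i\nu\theta}$ and $\varepsilon^4F_0$ as polynomials in these quantities, with $F_\pm$ and $F_0$ independent of $\theta$.

At each weight below 9, the new term of $\phi$ solves a linear equation with the operator $\Omega^2\partial_\theta^2+H$. By Eq. (8), the only obstructions are $K'$ at harmonic zero and $\mathcal M$ at harmonics $\pm\nu$. We choose each new term orthogonal to this kernel.

From weight 3 on, the obstruction in $\mathcal M$ is removed by the new part of $F_\pm$. This part enters as $-2i\omega_n\varepsilon^3(F_+\Psi+F_-\bar\Psi)e^{-i\nu\theta}$. From weight 4 on, the obstruction along $K'$ is removed by the new part of $F_0$, which enters as $-\varepsilon^4F_0K'$. These parts occur elsewhere only at higher weights.

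No obstruction occurs earlier. Weight 2 is solved by Eq. (18), up to a multiple of $K'$ that does not affect the leading equations. For $\nu=2$ there is also the response $\gamma Y\sin\theta$. Its zero-harmonic source, of weight 3, is proportional to $K''Y^2$. This is odd in $y$ and hence orthogonal to $K'$.

The ansatz thus satisfies Eq. (2) up to $O(\varepsilon^9)$. The estimate holds in every Sobolev norm, together with derivatives in $A_\pm$ and $U$, on bounded sets of these variables.

At weight 3, the solvability condition says that

$$
-2i\omega_n(\Phi_\tau+\Phi-U\Phi')-2\omega_n\delta\,\Phi-K''(\Phi v_0+\bar\Phi v_2)-\tfrac12V\rho\Phi-\varepsilon^{-3}\gamma^\nu S_\nu
$$

is orthogonal to $\mathcal M$. Here $S_1=i/2$ and $S_2=-K''Y^2/8$. The projections of the cubic terms are $\partial Q/\partial\bar A_\pm$. Using $\langle\Psi^2\rangle=0$ and $\langle\bar\Psi\Psi'\rangle=iW$, we obtain

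$$
\frac{dA_\pm}{d\tau}=\Big[-1+i\Big(\delta\pm\frac{WU}{C+h}-\frac1{\mathcal N}\frac{\partial Q}{\partial|A_\pm|^2}\Big)\Big]A_\pm+\frac{\gamma^\nu\chi_\nu}{\varepsilon^3\mathcal N}e^{i\varphi_\pm}, \tag{23}
$$

up to $O(\varepsilon)$. Here $\mathcal N=2\omega_nL(C+h)$, and $\varphi_\pm$ are constant phases.

The leading part of $F_0$ follows from the momentum balance familiar from soliton ratchets [3]. The momentum $P=-\int\phi_t\phi_x\,dx$ obeys $\dot P=-\alpha P-2\pi\gamma\sin\omega t$. The ansatz satisfies this up to $O(\varepsilon^9)$. The average of $P$ over $\theta$ is $\varepsilon^2p+O(\varepsilon^3)$, so to leading order

$$
p=2L(c-h)U+2\omega_nLW\Delta_A,\qquad dp/d\tau=-2p. \tag{24}
$$

On the attracting surface $p=0$, the fluxon carries the momentum opposite to that of the waves. Insert Eqs. (19) and (24) into Eq. (23), and set

$$
b_\pm=\Big[\frac{\omega_nB}{4(C+h)(c-h)}\Big]^{1/2}e^{-i\varphi_\pm}A_\pm .
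$$

This gives Eq. (10) with the scaling (9), and $U=-4W(C+h)\Delta/B$. The Doppler term in Eq. (23) supplies the part $4W^2$ of $B$.

### D. Stationary states and their stability

Put $s=\delta+r\Sigma$, $q=\Sigma-s$ and $I_\pm=|b_\pm|^2$. Stationary states satisfy $I_\pm[1+(s\mp\Delta)^2]=f^2$. Subtracting and adding these two equations gives two families.

- Resting states have $\Delta=0$ and $f^2=\Sigma(1+s^2)/2$.
- Drifting states have $s>0$ and

$$
\Delta^2=s^2+2sq-1>0,\qquad f^2=s(1+q^2),\qquad \delta=s-r(s+q). \tag{25}
$$

Linearize in the radial and angular components of $b_\pm$. The eigenvalues $\mu$ are such that $-\mu(\mu+2)$ is an eigenvalue of $\mathsf A=1+\mathsf D(\mathsf D+2\mathsf M)$, where

$$
\mathsf D=\begin{pmatrix}s-\Delta&0\\0&s+\Delta\end{pmatrix},\qquad 
\mathsf M=\begin{pmatrix}(r-1)I_+&(r+1)\sqrt{I_+I_-}\\(r+1)\sqrt{I_+I_-}&(r-1)I_-\end{pmatrix}.
$$

For a drifting state, $s^2-\Delta^2=1-2sq$ and $4I_+I_-=1+q^2$. These give

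$$
T\equiv{\rm tr}\,\mathsf A=4s^2+(6-2r)sq+2r-2,
$$

$$
\det\mathsf A=4\Delta^2\Gamma,\qquad \Gamma=r(1+q^2)+2(1-r)sq .
$$

The characteristic polynomial is $\mu^4+4\mu^3+(4+T)\mu^2+2T\mu+4\Delta^2\Gamma$. By the Routh–Hurwitz criterion, the state is stable exactly when

$$
T>0,\qquad 0<16\Delta^2\Gamma<T(T+8). \tag{26}
$$

*Proof of (a).* Take $q=0$ and $s=f^2>1$. Then $\delta=(1-r)f^2$, $\Delta^2=f^4-1$ and $\Gamma=r$. Moreover $T>4\Delta^2+2r$, so $T^2>32r\Delta^2$ and Eq. (26) holds.

*Proof of (b).* For a resting state the eigenvalues of $\mathsf A$ are $1+s^2+2rs\Sigma$ for symmetric perturbations and $1+s^2-2s\Sigma$ for antisymmetric ones. As $\Sigma$ grows, the latter first changes sign at the smallest positive root of $(2-r)s^2-2\delta s-r=0$. This root is $s_0$, which gives Eq. (12). The symmetric eigenvalue is positive there, and so is $df^2/d\Sigma$.

The function $(1+s^2)^2/4s$ has its minimum $4/\sqrt{27}$ at $s=1/\sqrt3$, which corresponds to $\delta=(1-2r)/\sqrt3$. A drifting state with $s\le1$ has $q>(1-s^2)/2s\ge0$, so $f^2>(1+s^2)^2/4s$. A drifting state with $s>1$ has $f^2>1$.

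*Proof of (c).* Along the branch (25) at fixed $\delta$,

$$
\frac{df^2}{d\Delta^2}=\frac{\Gamma}{2(s+rq)} .
$$

At the onset, $s+rq=\sqrt{\delta^2+r(2-r)}>0$, $T=(1+r)(1+s_0^2)>0$, and

$$
4s_0^2\Gamma=r+(4-2r)s_0^2+(5r-4)s_0^4 .
$$

The right side is negative exactly under the conditions (13). When it is positive, Eq. (26) holds for small $\Delta$. ∎

### E. Perturbations of the full field

It remains to control the infinitely many modes omitted from Eq. (10). Their coupling to the resonant waves is $O(\varepsilon)$, which is much larger than the damping. Following Krein's principle [13], we use the fact that only resonances with sums of frequencies can make them grow.

Fix a stationary point as in the Theorem. By the implicit function theorem, the complete slow system (22) for $(A_\pm,U)$ has a stationary point within $O(\varepsilon)$ of it. This gives an approximate solution $\phi_a(x-u_at,t)$ of period $t_0=2\pi/\omega$, with $u_a=\varepsilon^2U$.

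Let $J$ be the leading-order Jacobian of the slow system in the six real variables $(\xi,U,A_\pm)$. Its first column is zero. Its remaining eigenvalues are $-2$ and the four eigenvalues of Eq. (10).

In the frame $y=x-ut$, describe a perturbation by $z=(v,\psi)$. Here $v$ is the change of $\phi$, and $\psi-\varepsilon^2v$ is the change of its laboratory time derivative. Linearization about a field with $\cos\phi=\mathcal V$ gives

$$
\dot z=(\mathcal L-\varepsilon^2)z,\qquad \mathcal Lz=\big(uv_y+\psi,\ u\psi_y+v_{yy}-(\mathcal V-\varepsilon^4)v\big). \tag{27}
$$

The operator $\mathcal L$ is Hamiltonian for the symplectic form $\int(v_1\psi_2-\psi_1v_2)dy$. We use the norm of $H^{1/2}\times H^{-1/2}$. The symbol $\lesssim$ hides constants independent of $\varepsilon$.

**Lemma 3.** *Let $u-u_a=O(\varepsilon^5)$. Let $\mathcal V$ be $t_0$-periodic with $\sup_t\|\mathcal V-\cos\phi_a\|_{L^2}=O(\varepsilon^5)$. There are $t_0$-periodic linear coordinates $(\zeta,\beta)\in\mathbb R^6\times\ell^2$, independent of $u$ and $\mathcal V$, with*

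$$
\|z\|\lesssim|\zeta|+\|\beta\|\lesssim\varepsilon^{-2}\|z\|,
$$

*in which Eq. (27) becomes*

$$
\dot\zeta=\varepsilon^2J\zeta+\mathcal R_1,\qquad \dot\beta=-\big(i\mathcal H(t)+\varepsilon^2\big)\beta+\mathcal R_2. \tag{28}
$$

*Here $\mathcal H(t)$ is self-adjoint and generates a unitary evolution. The terms $\mathcal R_{1,2}$ are bounded real-linear functions of $(\zeta,\beta)$ with norm $O(\varepsilon^{5/2})$.*

*Proof.* First let $u=u_a$ and $\mathcal V=\cos\phi_a$.

*Step 1: the six slow directions.* Differentiate the ansatz (22) with respect to the six slow variables. This gives a periodic frame $\mathbf e=(\mathbf e_1,\dots,\mathbf e_6)$, where $\mathbf e_1$ is the translation. It satisfies

$$
\dot{\mathbf e}=(\mathcal L-\varepsilon^2)\mathbf e-\varepsilon^2\mathbf e\,\big(J+O(\varepsilon)\big)+O(\varepsilon^9). \tag{29}
$$

Let $X_0$ be the space of pairs with both components in ${\rm span}(K')\oplus\mathcal M$. It is symplectic. After the $U$-derivative is divided by $\varepsilon^2$ and the $A$-derivatives by $\varepsilon$, the frame is $O(\varepsilon)$-close to a basis of $X_0$.

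Let $\Pi(t)$ and $\Pi_0$ be the symplectic projections onto the span of $\mathbf e$ and onto $X_0$. Define Kato's transformation [14],

$$
\mathcal U=\big[\Pi\Pi_0+(1-\Pi)(1-\Pi_0)\big]\big[1-(\Pi-\Pi_0)^2\big]^{-1/2}.
$$

It is symplectic and satisfies $\Pi\mathcal U=\mathcal U\Pi_0$. The operator $\mathcal U-1$ has finite rank and a smooth kernel.

The span of $\mathbf e$ is unchanged if $\partial/\partial A_\pm$ is replaced by $e^{i\nu\theta}\partial/\partial A_\pm$. Thus $\mathcal U$ has an expansion in the monomials of Sec. III C, and its terms of weight $\mathsf w$ have harmonics $|l|\le\nu\mathsf w$.

The transformed generator $\mathcal U^{-1}\mathcal L\mathcal U-\mathcal U^{-1}\dot{\mathcal U}$ is Hamiltonian. By Eq. (29), its block from $X_0$ to the symplectic complement is $O(\varepsilon^7)$. The opposite block is, up to sign, the symplectic adjoint of this one, so it is also $O(\varepsilon^7)$. Writing $\Pi z=\mathbf e\zeta$ gives the first equation in (28).

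*Step 2: the other modes.* On the complement of $X_0$ put $\Lambda=H^{1/2}$, whose eigenvalues are the $\omega_m$ with $m\ne n$. Introduce $\beta=(\Lambda^{1/2}v+i\Lambda^{-1/2}\psi)/\sqrt2$, written in a real eigenbasis. The diagonal block takes the form

$$
\dot\beta=-i(\Lambda+u\Theta+\mathcal B_1)\beta-i\mathcal B_2\bar\beta-\varepsilon^2\beta. \tag{30}
$$

Here $\Theta=\frac i2(\Lambda^{1/2}\partial_y\Lambda^{-1/2}+\Lambda^{-1/2}\partial_y\Lambda^{1/2})$ is symmetric and $\Lambda$-bounded. The operator $\mathcal B_1$ is bounded and self-adjoint. The matrix $\mathcal B_2$ is symmetric. Both are $O(\varepsilon)$.

Moreover, $\mathcal B_2$ is Hilbert–Schmidt. Its three types of terms are checked as follows.

- A bounded potential contributes its matrix elements divided by $2\sqrt{\omega_j\omega_m}$. These are square summable because $\sum\omega_m^{-2}<\infty$.
- The term $u\partial_y$ contributes elements of modulus at most $|u|\,|(V')_{jm}|/[2(\omega_j+\omega_m)\sqrt{\omega_j\omega_m}]$, because $[H,\partial_y]=-V'$.
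- The terms produced by $\mathcal U$ have finite rank and smooth kernels.

We remove the terms of $\mathcal B_2$ of weight at most 2, in increasing order of weight. For a term $\mathcal B\,e^{-il\theta}$, apply the symplectic exponential of $\beta\mapsto Se^{-il\theta}\bar\beta$, where

$$
S_{jm}=-\frac{\mathcal B_{jm}}{\omega_j+\omega_m-l\Omega},\qquad |l|\le2\nu .
$$

By Eq. (8), the denominators are bounded below in modulus by a positive multiple of $\omega_j+\omega_m$. So $S$, $\Lambda S$ and $S\Lambda$ are Hilbert–Schmidt, and so are $\Theta S$ and $S\Theta$. The transformation cancels the chosen term. It preserves the form (30) and adds only Hilbert–Schmidt terms of higher weight.

After finitely many steps $\mathcal B_2=O(\varepsilon^{5/2})$. The operator $\mathcal H=\Lambda+u\Theta+\mathcal B_1$ is a bounded perturbation of $\Lambda+u\Theta$, which is self-adjoint for small $u$. It therefore generates a unitary evolution.

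*Step 3: changes of $u$ and $\mathcal V$.* Multiplication by an $L^2$ function is bounded from $H^{1/2}$ to $H^{-1/2}$. The only unbounded term caused by the change of $u$ is $(u-u_a)\Theta$, which we keep in $\mathcal H$. All other changes are $O(\varepsilon^5)$ in the original norm, and hence $O(\varepsilon^3)$ in the new coordinates. ∎

### F. Exact solutions and their stability

*Existence.* For $|u-u_a|\le\varepsilon^5$ and $\mathcal V=\cos\phi_a$, consider the periodic problem

$$
\dot z=(\mathcal L-\varepsilon^2)z+\mathbf f(t)-\lambda\mathbf e_1,\qquad \int_0^{t_0}\zeta_1\,dt=0, \tag{31}
$$

with unknowns $z$ and $\lambda\in\mathbb R$.

First omit $\mathcal R_{1,2}$ from Eq. (28). The evolution of $\beta$ contracts by $e^{-\varepsilon^2t_0}$ per period. The lower $5\times5$ block of $J$ is invertible. Thus $\beta$ and $\zeta_2,\dots,\zeta_6$ are uniquely determined, with an inverse operator of norm $O(\varepsilon^{-2})$. The mean of the equation for $\zeta_1$ determines $\lambda$.

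The terms $\mathcal R_{1,2}=O(\varepsilon^{5/2})$ are restored by a Neumann series. Returning to the original norm, Eq. (31) has a unique solution, and

$$
\sup_t\|z\|+\varepsilon^{-2}|\lambda|\lesssim\varepsilon^{-4}\sup_t\|\mathbf f\|. \tag{32}
$$

Now substitute $\phi=\phi_a(y,t)+v(y,t)$ into Eq. (2), written as a first-order system. The result is the differential equation in (31), with $\lambda=u-u_a$ and

$$
\mathbf f=\big(0,\ \sin\phi_a+v\cos\phi_a-\sin(\phi_a+v)\big)+O(\varepsilon^9),
$$

where the last term is independent of $z$. Since $H^{1/2}\subset L^4$, the nonlinear term is $O(\|z\|^2)$ and has Lipschitz constant $O(\|z\|)$.

Leave $\lambda$ free at first. By Eq. (32), the problem is a contraction on a ball of radius $O(\varepsilon^5)$, with contraction constant $O(\varepsilon)$. Its solution has $\lambda=\lambda(u)=O(\varepsilon^7)$.

The linear evolution is strongly continuous in $u$, and all bounds are uniform. Hence $\lambda(u)$ is continuous. The function $\lambda(u)-(u-u_a)$ changes sign on $|u-u_a|\le\varepsilon^5$, so it has a zero. This gives an exact solution $\phi_*$ with $u=u_a+O(\varepsilon^7)$, which proves Eq. (11).

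The perturbation $v$ is the periodic response of a damped Klein–Gordon equation to a source in $L^2$. It therefore lies in $H^1$, and iteration shows that it is smooth.

The whole construction respects the symmetry $\phi(x,t)\to2\pi-\phi(-x,t+\pi/\omega)$. This symmetry exchanges $b_+$ and $b_-$ and reverses $u$ and $\lambda$. If $b_+=b_-$, then $u_a=0$, and uniqueness gives $\lambda(0)=0$. So this solution has $u=0$.

*Stability.* Let $\mathcal P$ be the evolution over one period, followed by translation through $-ut_0$. It is a smooth map, and it fixes every translate of $\phi_*$. Lemma 3 applies with $\mathcal V=\cos\phi_*$, so

$$
D\mathcal P={\rm diag}\big(e^{\varepsilon^2t_0J},\ e^{-\varepsilon^2t_0}\mathcal W\big)+O(\varepsilon^{5/2}),
$$

with $\mathcal W$ unitary.

For a small fixed $a>0$, the resolvent of the diagonal part is $O(\varepsilon^{-2})$ on the two circles of radii $1\pm a\varepsilon^2$. The error $O(\varepsilon^{5/2})$ therefore does not change the number of multipliers outside either circle.

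If Eq. (10) has an eigenvalue with positive real part, there is a multiplier outside the larger circle, and the solution is unstable.

If all four eigenvalues have negative real parts, exactly one multiplier lies outside the smaller circle. It must be the translational multiplier 1. The smooth curve of fixed points is then normally attracting, so nearby orbits converge exponentially to one of its points [15]. Finally, Duhamel's formula for the damped Klein–Gordon equation, with its source decaying exponentially in $L^2$, upgrades the convergence to $H^1\times L^2$. This completes the proof of the Theorem. ∎

## IV. Comparison with published numerical results

The simulations of Ref. [6] used $\alpha=0.1$, which the Theorem is not guaranteed to cover. The following comparisons are hand evaluations of the leading-order formulas and are not part of the proof.

For $L=10$ and $n=\nu=1$, we find $\omega_1\approx1.073$, $h\approx0.60$, $B\approx3.9$, $r\approx0.57$ and $g\approx10$. At $\omega=1.05$, Eqs. (9) and (12) give $\gamma_{\rm thr}\approx0.10$. The reported onset is $0.1$, whereas Eq. (1) gives about $0.9$.

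For the same ring, Eq. (13) places the change from a continuous onset to a jump near $\omega=1.12$. Reference [6] reports a continuous onset at $\omega=1.05$ and jumps at $1.12$ and $1.20$.

At $\omega=1.12$, Eq. (5) gives the resonant lengths $8.1$ and $20.5$. The reported minima of the threshold are at $8.5$ and $20.5$. At any resonance, Eq. (5) implies $\sin kL=-2k/(1+k^2)<0$. This explains why the sign condition in Eq. (1) was borne out.

The drift below the plasma frequency was reported at $L=10$ and $\omega=0.75$. For this length $\omega_2/2\approx0.747$. The simulation was thus close to the resonance $n=\nu=2$, in line with the second-harmonic explanation suggested in Ref. [6].

## V. Conclusion

We have proved that a uniform single-frequency drive supports stable drift of a fluxon on a uniform damped ring. The drift arises from symmetry breaking between two resonant plasma waves, and its velocity follows from momentum balance. The threshold, the velocity and the type of onset are given by Eqs. (9) and (11)–(13). The threshold scales as $\alpha^{3/2}$ at a direct resonance and as $\alpha^{3/4}$ at a second-harmonic resonance.

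The results are asymptotic. The length, the mode number and the scaled parameters are fixed as $\alpha\to0$, so the proven velocities are of order $\alpha$. Stability is local, and the Theorem does not resolve the shrinking neighborhoods of the bifurcation points. The fast, quasiperiodic and chaotic regimes seen at strong drive in Ref. [6] are not covered.
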